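# An energy proof of the convective stability of critical fronts in an FKPP growth process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreten proved that the critical invading front of a two-component FKPP growth model is convectively stable, with decay rate $t^{-3/2}$, under a spectral assumption that he checked numerically. We give a short, self-contained proof that needs no spectral assumption. An explicit weight makes the linear coupling of the two components skew-symmetric. Nash's method and a maximum principle then give the decay. We also give a short proof that the fronts exist.

## 1. Introduction

Hannezo et al. [9] introduced, for $d=0$, the system
$$A_t=A_{zz}+A-A(A+I),\qquad I_t=dI_{zz}+rA+A(A+I)\tag{1}$$
for active and inactive particles. Throughout, $0<d\le1$ and $r\ge0$. A *wave* of speed $c>0$ is a bounded, non-negative, non-constant solution on $\mathbb R$ of
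$$a''+ca'+a(1-s)=0,\qquad di''+ci'+a(r+s)=0,\qquad s:=a+i.\tag{2}$$
A *front* is a wave that vanishes at $+\infty$. It is *critical* if $c=2$. Given a critical front, we work in the frame $x=z-2t$ and write $A=a+P$, $I=i+Q$, with initial perturbation $(P_0,Q_0)$. We put $x_+=\max(x,0)$.

### Previous results

Kreten constructed fronts for $d=0$ in [12]. In [13, Theorem 1.1] he constructed them for $c\ge2$ and $0<d<\min\{1,3c/2,c^2/(2r+2)\}$, by singular perturbation and continuation in $d$.

His main theorem [13, Theorem 1.2] concerns the critical front in this range. Fix $\alpha\in(0,1)$ and a smooth weight $w>0$ with $w=e^{-x}$ for $x\ge1$, $w=e^{-\alpha x}$ for $x\le-1$, and $w(0)=1$.

> *Assume that the weighted linearization has no discrete spectrum in $\operatorname{Re}\lambda\ge0$.* Given $C,\mu_0,\epsilon>0$, there is $\delta>0$ with the following property. Suppose that $(P_0,Q_0)/w\in H^2$, that $|P_0|\le Ce^{\mu_0x}$ and $|Q_0|\le\delta$ for $x\le0$, and that
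> $$\|P_0/w\|_\infty+\|Q_0/w\|_\infty\le\delta,\qquad \int_{\mathbb R}(1+|x|)\frac{|P_0|+|Q_0|}{w}\,dx\le\delta .$$
> Then $|P|+|Q|\le\epsilon\,(1+|x|)\,w(x)\,(1+t)^{-3/2}$ for all $t\ge0$ and $x\in\mathbb R$.

In [13] the spectral assumption is checked numerically for several parameter values, and its proof is left open. The stability proof imports the pointwise Green's function bounds of Faye and Holzer [6], which rest on an Evans function analysis at the essential spectrum. It combines them with a Feynman–Kac estimate. I know of no other proof.

For scalar equations, stability of critical fronts goes back to Kirchgässner [11] and Eckmann–Wayne [4]. The sharp rate $t^{-3/2}$ is due to Gallay [7]. Later proofs and extensions use pointwise semigroup bounds [5, 10] or resolvent expansions [3]. The general results of Avery–Scheel [3] and Avery [2] take spectral stability as a hypothesis.

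### What is new

**Theorem 1 (stability).** *Let $(a,i)$ be any critical front. For continuous $P_0,Q_0$ put*
$$\varepsilon_0=\sup_{x\in\mathbb R}e^{x_+}\big(|P_0|+|Q_0|\big)+\int_0^\infty xe^x\big(|P_0|+|Q_0|\big)\,dx .$$
*There are constants $\varepsilon_*,C>0$, and $C_\alpha$ for each $\alpha>0$, such that if $\varepsilon_0\le\varepsilon_*$, then the solution is global, $|P|+|Q|\le C\varepsilon_0$ everywhere, and*
$$|P(t,x)|+|Q(t,x)|\le\frac{\varepsilon_0}{(1+t)^{3/2}}\begin{cases}C(1+x)e^{-x},&x\ge0,\\ C_\alpha e^{-\alpha x},&x\le0.\end{cases}$$

This contains Kreten's theorem. His data are continuous, and for $x\le0$ they satisfy
$$|P_0|\le\min\{Ce^{\mu_0x},\delta w\}=O\big(\delta^{\mu_0/(\mu_0+\alpha)}\big).$$
Since $w$ is comparable to $e^{-x}$ on $x\ge0$, it follows that $\varepsilon_0\to0$ uniformly as $\delta\to0$.

Theorem 1 has no spectral hypothesis, no restriction linking $d$ to $r$, and no decay assumption at $-\infty$. The absence of eigenvalues with $\operatorname{Re}\lambda\ge0$ is a by-product (Section 3).

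We also reprove the existence theorem, on a larger parameter range.

**Theorem 2 (fronts).** *A front exists if and only if $c\ge2$. For every front, $i'<0$, the function $a$ is positive with exactly one local maximum, and $K=i(-\infty)$ satisfies $2-d/c^2<K<2$. Put*
$$\mu_-=-\tfrac c2+\sqrt{\tfrac{c^2}4+K-1},\qquad \mu_+=\tfrac c2-\sqrt{\tfrac{c^2}4-1}.$$
*There are constants $C_\pm>0$ such that:*

- *as $x\to-\infty$, $K-i=O(a)$ and $a\sim C_-e^{\mu_-x}$;*
- *as $x\to+\infty$, $i=O(a)$, with $a\sim C_+xe^{-x}$ if $c=2$ and $a\sim C_+e^{-\mu_+x}$ if $c>2$.*

In particular $K>\max\{1,\,2-2d(r+1)/c\}$, as stated in [13].

The main new idea is to use the variables
$$u=e^xP,\qquad v=e^x\sqrt{\frac{a}{r+2a+i}}\;Q .$$
In these variables the $L^2$ norm decreases, even along small solutions of the nonlinear equation. We therefore need no Evans function, resolvent estimate or stochastic representation. The only kernel used is the Gaussian.

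Several other ideas are borrowed. Weighting two species so that their interaction cancels is Volterra's device for predator–prey equations. Section 4 adapts Nash's method [14]; weighted Nash inequalities were applied to scalar fronts in [1]. Pairing a weighted with an unweighted estimate is standard in convective stability [8]. From [13] come the use of $i>1$ as damping behind the front, the choice of $K$ as a shooting parameter, and the argument that $a$ has one maximum. Identity (6) is a pointwise version of an integral identity there. No result of [6], [12] or [13] is used.

Sections 2–5 prove Theorem 1. Section 6 completes the proof of Theorem 2.

## 2. The profile

Let $(a,i)$ be a wave. By the mean value theorem, each of $a'$ and $i'$ is bounded by a fixed constant somewhere in every unit interval. Hence (2) shows that $a',i',a'',i''$ are bounded.

If $a$ vanished somewhere, then $a'$ would vanish there too. This would give $a\equiv0$ and, by boundedness, $i$ constant. So $a>0$. Integrating the second equation from $-\infty$ gives
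$$-i'(x)=\frac1d\int_{-\infty}^xe^{-c(x-\xi)/d}\,a(\xi)\big(r+s(\xi)\big)\,d\xi>0.\tag{3}$$
In particular $i>0$. Put $J=a'+ca$ and $H=di'+ci$. Then
$$J'=-a(1-s),\qquad H'=-a(r+s),\qquad (J+H)'=-(1+r)a.\tag{4}$$
So $a$ is integrable, as is $i'$. By the derivative bounds, $a,a',i'\to0$ at $\pm\infty$.

The function $\phi=e^{cx/2}a$ solves $\phi''=V\phi$, where $V=c^2/4-1+s$. **Assume from now on that $c\ge2$.** Then $\phi$ is strictly convex and $\phi(-\infty)=0$, so $\phi'>0$. Thus
$$y:=\frac{a'}a+\frac c2>0,\qquad y'=V-y^2,\qquad \inf_{(-\infty,x]}V\le y(x)^2\le\sup_{(-\infty,x]}V.\tag{5}$$
To see the last two inequalities, follow $y$ backwards from $x$. If the upper bound failed, $y$ would blow up at a finite point. If the lower bound failed, $y$ would reach zero.

It follows that $y^2\to V(-\infty)$ at $-\infty$. Also $y^2\to V(+\infty)$ at $+\infty$. Indeed, for any $\kappa>0$ and large $x$, the equation moves $y$ towards $\sqrt{V(+\infty)}$ at speed at least $\kappa$ whenever $|y^2-V(+\infty)|\ge2\kappa$.

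Finally, (4) and $J+H=a'+di'+cs$ give
$$\Phi:=J+\frac{a^2}{2c}+\frac{(J+H-c)^2}{2c(1+r)},\qquad \Phi'=\frac dc\,a|i'|>0.\tag{6}$$
At an end where $i\to k$, we have $\Phi\to c(k-1)^2/(2+2r)$.

**Lemma 3.** *Every front with $c\ge2$ satisfies $a<1/(2+2r)$ and $2-d/c^2<K<2$. Moreover, $a'/a\to\mu_->0$ at $-\infty$ and $a'/a\to-\mu_+<0$ at $+\infty$.*

*Proof.* At the maximum of $a$ we have $ca=J<\Phi(+\infty)=c/(2+2r)$. Integrating (6) now gives
$$0<\frac{c\,K(2-K)}{2+2r}=\frac dc\int a|i'|<\frac dc\,\frac K{2+2r},$$
which is the bound on $K$. The limits of $a'/a$ follow from those of $y$. ∎

In the rest of this section and in Sections 3–5, we fix a critical front. Thus $a<1/2$, $i<2$ and $K>7/4$. Define
$$h=2a+i,\qquad g=r+h,\qquad \beta=\sqrt{a/g},\qquad b=\sqrt{ag},\qquad m=1+\beta'/\beta,$$
$$\omega=1+x_+,\qquad \rho=\omega e^{-x_+}.$$
Since $a$ decays exponentially at both ends, $\omega b\in L^2$. We have $h\ge i(0)$ for $x\le0$, and $h\ge2e^{-x}(\phi(0)+\phi'(0)x)$ for $x\ge0$ by convexity. So we can fix $\eta\in(0,1]$ with
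$$h\ge4\eta\rho.\tag{7}$$

The next inequality replaces the spectral assumption.

**Lemma 4.** *We have $|m-1|\le\frac{11}{20}$, and hence $dm^2-2m+a\le-\frac16$.*

*Proof.* Since $V=s<5/2$, (5) gives $-1<a'/a<3/5$.

Next, let $W=g/2+i'$. Using (2), $d\le1$, $i'<0$, $a'>-a$ and $a<1/2$, we get
$$dW'+\tfrac32W=da'+\tfrac{d-1}2\,i'-a(r+s)+\tfrac34g\ \ge\ -a-\tfrac12(r+s)+\tfrac34g=\tfrac14(r+i)>0.$$
So $e^{3x/(2d)}W$ increases from its limit $0$ at $-\infty$. Hence $W>0$, that is, $|i'|<g/2$. Therefore
$$2(m-1)=\frac{a'}a-\frac{g'}g=\frac{r+i}g\cdot\frac{a'}a+\frac{|i'|}g\in\Big(-1,\frac{11}{10}\Big).$$
Finally, $dm^2-2m+a\le(m-1)^2-1+a\le\frac13-1+\frac12=-\frac16$. ∎

## 3. The energy inequality

With $\sigma=P+Q$, the full nonlinear perturbation equations are
$$\begin{aligned}P_t&=P_{xx}+2P_x+(1-h-\sigma)P-aQ,\\ Q_t&=dQ_{xx}+2Q_x+aQ+(g+\sigma)P.\end{aligned}\tag{8}$$

Let $X$ be the space of continuous pairs with finite norm $\|(P,Q)\|_X=\sup(|P|+|Q|)/\rho$. Since $|\rho'/\rho|\le1$, the heat semigroups with drift are bounded on $X$ for $t\le1$. Since $\rho\le1$, the reaction terms are locally Lipschitz on $X$. Picard iteration therefore gives $t_0>0$ and $C_0\ge1$ with the following property.

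> **Local existence.** Data of $X$-norm $\kappa\le1$ yield a solution on $[0,t_0]$ of $X$-norm at most $C_0\kappa$. It is continuous, classical for $t>0$, and unique among bounded solutions.

Until the last step of Section 5, we consider a solution on $[0,T]$ with $\varepsilon_0<\infty$ and
$$\|(P,Q)(t)\|_X\le\eta\qquad(0\le t\le T).\tag{9}$$
By (7), this implies $|\sigma|\le h/4$. **All constants below are independent of $T$ and of the solution.** We regard $\sigma(t,x)$ as a given coefficient, so that (8) is linear.

The pair $U=(u,v)=(e^xP,\ \beta e^xQ)$ solves $U_t=\mathcal L(t)U$, where
$$\mathcal L(t)\binom uv=\binom{u_{xx}-(h+\sigma)u-bv}{d(\partial_x-m)^2v+2(\partial_x-m)v+av+(b+\beta\sigma)u}.$$
In the $L^2$ inner product, the two terms containing $b$ cancel. Integration by parts gives, for any $(u,v)\in H^1\times H^1$,
$$\langle\mathcal L(u,v),(u,v)\rangle=\int\Big[-u_x^2-(h+\sigma)u^2-dv_x^2+(dm^2-2m+a)v^2+\beta\sigma uv\Big]dx.$$
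Since $h\le g$ and $a\le1$, we have $|\beta\sigma|\le\frac14\min\{b,\sqrt h\}$. In particular $|\beta\sigma uv|\le\frac18(hu^2+v^2)$. Lemma 4 now yields
$$\langle\mathcal L(u,v),(u,v)\rangle\le-\frac D{24},\qquad D:=\int\big(u_x^2+hu^2+v^2\big)\,dx.\tag{10}$$

*Remark.* Take $\sigma=0$. If $(P,Q)/w\in H^2$ is an eigenfunction of Kreten's weighted linearization with eigenvalue $\lambda$, then $(u,v)\in H^1$. Applying (10) to its real and imaginary parts gives $\operatorname{Re}\lambda<0$.

The bilinear form of $\mathcal L(t)$ has bounded measurable coefficients and is uniformly parabolic. By Lions' theorem [15, Chapter 3], the linear equation has a unique solution in $C_tL^2\cap L^2_tH^1$ for every $L^2$ datum, and this solution satisfies the energy identity. Let $S(t,t')$ be the propagator. Then $\tau\mapsto S(t,t-\tau)^*f$ is the corresponding solution for the operator $\mathcal L(t-\tau)^*$.

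For $f=(f_1,f_2)$ put $\|f\|_Y=\|f\|_2+\|\omega f_1\|_1$. The definition of $\varepsilon_0$ bounds $e^x(P_0,Q_0)$ in $L^\infty$ and in $L^1(\omega\,dx)$, and hence in $L^2$. So $\|U(0)\|_Y\le C\varepsilon_0$.

The pair $e^x(P,Q)$ solves constant-coefficient heat equations with bounded linear coupling. Their Picard iteration converges both in $e^xX$ and in $C_tL^2\cap L^2_tH^1$. As $\beta$ and $\beta'$ are bounded, $U$ also lies in the latter space. Thus $U(t)=S(t,0)U(0)$.

## 4. Decay

**Lemma 5.** *For $0\le t'\le t\le T$,*
$$\|S(t,t')f\|_2+\|S(t,t')^*f\|_2\le C(1+t-t')^{-3/4}\|f\|_Y .$$

*Proof.* Normalize $\|f\|_Y=1$. In this proof, $(u,v)(\tau)$ denotes either $S(t'+\tau,t')f$ or $S(t,t-\tau)^*f$. Let
$$E=\|u\|_2^2+\|v\|_2^2,\qquad N=\|\omega u\|_1 .$$
The operators $\mathcal L$ and $\mathcal L^*$ have the same quadratic form. So in both cases
$$E'\le-D/12,\qquad u_\tau=u_{xx}-(h+\sigma)u+F\quad\text{with}\quad|F|\le2b|v|.\tag{11}$$
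Once $E$ vanishes it stays zero, so we may assume $E>0$.

Since $h\ge i(0)$ on $x\le0$, we have $\|u\|^2_{H^1(-\infty,0)}\le CD$. For $x>0$ we have $|u(x)|\le|u(0)|+\sqrt x\,\|u_x\|_2$. Hence
$$u(x)^2\le C\omega(x)D\qquad(x\in\mathbb R).\tag{12}$$

*Step 1: growth of $N$.* Since $h+\sigma\ge0$, Kato's inequality gives $|u|_\tau\le|u|_{xx}+2b|v|$ in distributions. Test this against $\omega$, whose second derivative is the Dirac mass at $0$. (Cutting $\omega$ off at distance $R$ produces an error $O(R^{-1/2}\|u\|_2)$, which vanishes as $R\to\infty$.) By (12) and $\omega b\in L^2$,
$$N(\tau)\le1+\int_0^\tau\Big(|u(\tau',0)|+2\|\omega b\|_2\|v(\tau')\|_2\Big)d\tau'\le M(\tau):=1+C\int_0^\tau D^{1/2}\,d\tau'.$$

*Step 2: a Nash inequality.* For $R>0$, split the line into $\{\omega\le R\}$, which is empty if $R<1$, and $\{\omega>R\}$. By (12) and $\int_{-\infty}^0u^2\le CD$,
$$\|u\|_2^2\le CR^2D+N\sup_{\omega>R}\frac{|u|}\omega\le CR^2D+CM(D/R)^{1/2}.$$
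The choice $R=(M^2/D)^{1/5}$ gives $\|u\|_2^2\le CM^{4/5}D^{3/5}$. The same bound holds for $\|v\|_2^2$, because $\|v\|_2^2\le\min\{1,D\}$ and $M\ge1$. Therefore
$$E^{5/6}\le CM^{2/3}D^{1/2}.\tag{13}$$

*Step 3: conclusion.* By (13) and (11), for almost every $\tau$,
$$(M^{1/3})'\le CM^{-2/3}D^{1/2}\le CE^{-5/6}D\le-C(E^{1/6})'.$$
Since $M(0)=1$ and $E(0)\le1$, it follows that $M\le C$. Now (11) and (13) give $E'\le-E^{5/3}/C$. Hence $E\le C(1+\tau)^{-3/2}$. ∎

**Lemma 6.** *On $[0,T]\times\mathbb R$ we have $|P|+|Q|\le C\varepsilon_0\,\omega(x)e^{-x}(1+t)^{-3/2}$.*

*Proof.* Applying Lemma 5 to both halves of $[0,t]$ gives
$$|\langle U(t),f\rangle|=\big|\big\langle S(\tfrac t2,0)U(0),\ S(t,\tfrac t2)^*f\big\rangle\big|\le C\varepsilon_0(1+t)^{-3/2}\|f\|_Y.\tag{14}$$

Let $(Z,\nu)$ be either $(e^xP,1)$ or $(e^xQ,d)$. By (8),
$$Z_t=\nu Z_{xx}+2(1-\nu)Z_x-(2-\nu)Z+F,$$
where now $F=(1-h-\sigma)u-bv$ or $F=(g+\sigma)u+bv$, respectively. Fix $x$, and let $G_\tau$ be the Gaussian probability density with mean $x+2(1-\nu)\tau$ and variance $2\nu\tau$. Since $2-\nu\ge1$, Duhamel's formula gives
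$$|Z(t,x)|\le e^{-t}\varepsilon_0+\int_0^te^{-\tau}\,|\langle F(t-\tau),G_\tau\rangle|\,d\tau .$$
The coefficients of $u$ and $v$ in $F$ are bounded. So the inner product equals $\langle U(t-\tau),f\rangle$ for some $f$ with $|f|\le CG_\tau$, and
$$\|f\|_Y\le C\big(\|G_\tau\|_2+\|\omega G_\tau\|_1\big)\le C\omega(x)\big(\tau^{-1/4}+\tau\big).$$
Now use (14) and $(1+t-\tau)^{-1}\le(1+\tau)/(1+t)$. The claim follows because $e^{-\tau}(\tau^{-1/4}+\tau)(1+\tau)^{3/2}$ is integrable on $(0,\infty)$. ∎

## 5. Behind the front, and the proof of Theorem 1

**Lemma 7.** *For every $\alpha>0$, on $[0,T]\times(-\infty,0]$,*
$$|P|+|Q|\le C_\alpha\varepsilon_0\min\big\{1,\ e^{-\alpha x}(1+t)^{-3/2}\big\}.$$

*Proof.* It suffices to treat $\alpha\le1/16$. Put $\Gamma=r+4$ and $\theta=\alpha/(2\Gamma)$, and note that $|g+\sigma|\le\Gamma$. Since $K>7/4$ and $\mu_-=\sqrt K-1>\alpha$, we can choose $\ell>0$ so that
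$$i\ge\tfrac53\quad\text{and}\quad3a\le\alpha\theta e^{\alpha x}\qquad\text{for }x\le-\ell.$$
Lemma 6 covers $-\ell\le x\le0$. So we work in $\Omega=[0,T]\times(-\infty,-\ell]$, where $1-h-\sigma\le1-\frac34h\le-\frac14$.

Write $\mathcal D_\nu=\partial_t-\nu\partial_x^2-2\partial_x$. Call a pair of smooth positive functions $(p,q)$ a *barrier* if
$$\mathcal D_1p+\tfrac14p\ge aq,\qquad \mathcal D_dq-\Gamma p\ge aq\qquad\text{in }\Omega.\tag{15}$$
If the inequalities $|P|\le p$ and $|Q|\le q$ hold at $t=0$ and at $x=-\ell$, then they hold in $\Omega$.

To prove this, add $\kappa e^{\Gamma t-x}$, with $\kappa>0$, to both $p$ and $q$. This makes (15) and the boundary inequalities strict, and makes $p,q\to\infty$ as $x\to-\infty$. Suppose that one of the four functions $p\pm P$, $q\pm Q$ vanishes for a first time. At that point its image under $\mathcal D_1$, respectively $\mathcal D_d$, is at most $0$. But (8) and the strict form of (15) make that image positive. So there is no such point, and we let $\kappa\to0$.

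Now put
$$\psi=e^{\alpha x}+e^{-\alpha t}\in(0,2],\qquad \zeta=e^{-\alpha x}(1+\alpha t/2)^{-3/2}.$$
For $0<\nu\le1$ we have $-3\alpha\psi\le\mathcal D_\nu\psi\le-\alpha\psi$ and $\mathcal D_\nu\zeta\ge\alpha\zeta$. This gives two barriers.

- For $(p,q)=(\theta\psi,\,3-\psi)$, both left sides in (15) are at least $\alpha\theta\psi\ge3a\ge aq$.
- For $(p,q)=(\theta\zeta,\,\zeta)$, both left sides in (15) are at least $\alpha\theta\zeta\ge aq$.

A multiple $C_\alpha\varepsilon_0$ of either barrier dominates $(|P|,|Q|)$ at $t=0$, by the definition of $\varepsilon_0$, and at $x=-\ell$, by Lemma 6. The two barriers give the two bounds. ∎

**Proof of Theorem 1.** By Lemma 6 and by Lemma 7 with $\alpha=1/16$, there is $C_1\ge1$, independent of $T$, such that (9) implies
$$\|(P,Q)(T)\|_X\le C_1\varepsilon_0.$$
Put $\varepsilon_*=\eta/(C_0C_1)$ and let $\varepsilon_0\le\varepsilon_*$. Since $\|(P_0,Q_0)\|_X\le\varepsilon_0$, local existence gives (9) on $[0,t_0]$. If (9) holds on $[0,T]$, then local existence extends the solution to $[T,T+t_0]$ with norm at most $C_0C_1\varepsilon_0\le\eta$.

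By induction, the solution is global and (9) holds for every $T$. Lemmas 6 and 7 then give all the stated estimates. ∎

## 6. Proof of Theorem 2

**Necessity of $c\ge2$.** For a front with $c<2$, the positive function $\phi$ would solve $\phi''=V\phi$ with $V(+\infty)<0$. This contradicts Sturm's comparison theorem.

**Existence.** Let $c\ge2$ and $K\in(1,2]$. The equilibrium $(a,a',i,i')=(0,0,K,0)$ of (2) has eigenvalues
$$0,\qquad -c/d,\qquad -c/2\pm\sqrt{c^2/4+K-1}.$$
Exactly one is positive, and its eigenvector has non-zero $a$-component. By the strong unstable manifold theorem [16], the solutions that tend to the equilibrium exponentially as $x\to-\infty$ form a curve tangent to this eigenvector, which depends continuously on $K$.

Follow the branch with $a>0$. Let $(-\infty,x_K)$ be the maximal interval on which it exists and $a,i>0$. On this interval (3), (4), (6) and $\phi'>0$ hold, with the same proofs. In particular $a\le J\le\Phi$, so $\Phi'\le\frac12|i'|\Phi$. As $\int|i'|\le2$, we get $\Phi\le e\,\Phi(-\infty)$. Hence
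$$J+|H-c|\le C(K-1),\tag{16}$$
with $C$ independent of $K$.

So $(a,a',i,i')$ stays bounded. Also, $a$ cannot reach zero at a finite point, because $\phi$ increases. Thus $K$ is of exactly one of three types.

- (A) $x_K<\infty$ and $i(x_K)=0$. In this case $i'(x_K)<0$ by (3).
- (B) $x_K=\infty$ and $k:=i(+\infty)>0$.
- (C) $x_K=\infty$ and $k=0$. In this case the solution is a front.

For types (B) and (C), (6) gives $(k-1)^2>(K-1)^2$. As $0\le k<K$, this forces $k<1$ and $K<2$. So $K=2$ is of type (A). For $K$ close to $1$, (16) gives $ci>H\ge c/2$, so $K$ is of type (B). Type (A) is an open condition, since $i$ crosses zero transversally.

Type (B) is also open. Given $K$ of this type, put $\kappa=(1-k)/2$. Since $J\to0$ and $H\to ck>0$, at some large $x_0$ we have
$$J+i<1-\kappa,\qquad \kappa H-(1+r)J>0.$$
For nearby parameters, the solution has $a,i>0$ up to $x_0$ and satisfies the same inequalities there. As long as the first inequality holds and $x<x_K$, we have $s<1-\kappa$. Then (4) gives $J'\le-\kappa a$ and $H'\ge-(1+r)a$. So $J+i$ decreases, and $\kappa H-(1+r)J$ does not decrease. Both inequalities therefore persist, and $ci>H$ stays bounded away from zero. The nearby parameters are thus of type (B).

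Since $(1,2]$ is connected, some $K$ is of type (C).

**Shape.** Section 2 gives $a>0$, $i'<0$, $a(\pm\infty)=0$ and the bounds on $K$. Suppose that $a$ has local maxima at $x_1<x_2$. Then it attains its minimum over $[x_1,x_2]$ at an interior point $x_3$. At critical points $a''=a(s-1)$, so $s(x_3)\ge1\ge s(x_1)$. But $a(x_3)\le a(x_1)$ and $i(x_3)<i(x_1)$, a contradiction.

**Asymptotics.** Since $\phi$ increases, $a(\xi)\le a(x)e^{c(x-\xi)/2}$ for $\xi\le x$. As $c/d>c/2$, (3) gives $|i'|\le Ca$. By the limits of $a'/a$ in Lemma 3, $K-i=O(a)$ at $-\infty$ and $i=O(a)$ at $+\infty$. In particular, $V$ converges exponentially fast at both ends.

At $-\infty$, (5) shows that $y$ converges exponentially fast. Integrating $a'/a=y-c/2$ gives $a\sim C_-e^{\mu_-x}$.

At $+\infty$, suppose first that $c>2$, and let $y_\infty=\sqrt{c^2/4-1}>0$. Then
$$(y-y_\infty)'=(V-y_\infty^2)-(y+y_\infty)(y-y_\infty),\qquad y+y_\infty\ge y_\infty .$$
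So $y$ converges exponentially fast, and $a\sim C_+e^{-\mu_+x}$.

If $c=2$, then $\phi=e^{o(x)}$ and $s$ decays exponentially, so $\phi''=s\phi$ is integrable. Hence $\phi'$ increases to a finite limit $C_+>0$, and $a\sim C_+xe^{-x}$. ∎
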